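\documentclass[12pt,journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ocV}{\overline{\mathcal{V}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tx}{\tilde{\mathbf{x}}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Exact Secure Degrees of Freedom of\\Wireless X Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian X network in which each of $K_t$ transmitters has a
message for each of $K_r$ receivers, and every message must remain secret
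from its unintended receivers. We prove that the sum secure degrees of
freedom (DoF) equal $K_r(K_t-1)/(K_r+K_t-2)$. This closes the gap between
the known achievable value $K_r(K_t-1)/(K_r+K_t-1)$ and the known upper
bound. More generally, we find the entire region of secure DoF that can be
delivered to the individual receivers, both for fading channels and for
almost all static channels. The result has three consequences. First, when
all receivers are served equally, confidentiality costs exactly one
transmitter. Second, an external eavesdropper costs strictly more, and the
sum secure DoF become $K_rK_t(K_t-1)/(K_rK_t+(K_t-1)^2)$. Third, in a
cache-aided interference network, the delivery phase can be hidden from an
eavesdropper without cached keys, at a DoF within a constant factor of
optimal. Our schemes build on the subset-based alignment of the multiple
multicast X-channel, whose secure DoF we also determine. The main new step
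is a periodic coloring of the alignment monomials, which lets all messages
share one jamming signal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A wireless transmission is heard by every nearby receiver. This causes
interference, and it also exposes each message to receivers that should not
learn it. Interference alignment helps with both problems. If the unwanted
signals at a receiver are confined to a small subspace, then the rest of the
signal space is free for communication, and a small amount of jamming is
enough to hide them.

The X network, in which every transmitter has a message for every receiver,
is the basic setting for studying this interplay. Without secrecy, a network
with $K_t$ transmitters and $K_r$ receivers has $K_tK_r/(K_t+K_r-1)$ degrees
of freedom (DoF) \cite{cadambe2009}. With confidential messages, the sum
secure DoF $D^\star$ are known to satisfy
\begin{equation}
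\label{eq:old}
\frac{K_r(K_t-1)}{K_r+K_t-1}\;\le\; D^\star\;\le\;
\frac{K_r(K_t-1)}{K_r+K_t-2}.
\end{equation}
The lower bound was proved in 2008 by Gou and Jafar \cite{gou2008}. The
upper bound is due to Wang, Xiao, Skoglund, and Poor \cite{wang2015}, who
showed that it is attained with two receivers. To our knowledge, the gap has
remained open in general, and in particular whenever $K_t,K_r\ge3$.

In this paper, we show that the upper bound in \eqref{eq:old} is always
tight. This follows from a more general result (Theorem~\ref{thm:region},
Section~\ref{sec:results}), which describes by a single inequality all
secure DoF vectors that can be delivered to the $K_r$ receivers. The
converse allows arbitrary stochastic encoders, and the schemes achieve
strong secrecy.

The characterization leads to the following conclusions.
\begin{enumerate}
\item With balanced traffic, the confidential network has the same sum DoF
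as a network with one transmitter fewer and no secrecy constraint. In
particular, the $K\times K$ network has exactly $K/2$ secure DoF.
\item Unbalanced traffic incurs an additional loss, governed by the
difference between the most and the least served receivers. An external
eavesdropper is the extreme case of a receiver that is not served at all.
\item The sum DoF results extend to multicast messages. They therefore
provide a secure physical layer for coded caching.
\end{enumerate}

Our starting point is the multiple multicast X-channel of Hachem, Niesen,
and Diggavi \cite{hachem2018}. There, each subset $\cS$ of receivers is
given its own space of monomials in the channel gains. The messages for
$\cS$ collapse into this space at all receivers outside $\cS$ and separate
at all receivers inside $\cS$. We consider three ways of adding jamming to
this design. The first lets one transmitter replace its messages by noise.
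This yields the lower bound in \eqref{eq:old}, and it is wasteful because
the noise also takes up room at the intended receivers. The second spreads
the jamming over all transmitters and aligns it at the intended receivers.
This reduces the waste by a factor of $K_t$, and we show that it is optimal
when there is an external eavesdropper. The third removes the waste
entirely. Instead of assigning a space to each subset, it uses a single
space and assigns a subset to each \emph{monomial}, according to a periodic
coloring of the exponents. One jamming signal then protects all messages at
all receivers. We prove that superposing the last two strategies achieves
the whole region.

\subsection*{Related Work}

Information-theoretic secrecy over noisy channels goes back to
\cite{wyner1975}. Cooperative jamming was proposed in \cite{tekin2008}, and
alignment was applied to secrecy in \cite{gou2008,koyluoglu2011}. Structured
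jamming signals were analyzed in \cite{he2014}. Xie and Ulukus found the
exact secure DoF of several one-hop networks, including the multiple-access
wiretap channel \cite{xie2014} and the $K$-user interference channel
\cite{xie2015}, as well as their secure DoF regions \cite{xie2016}. Unknown
eavesdropper channels and delayed channel knowledge are treated in
\cite{mukherjee2017} and \cite{seif2018}, respectively.

The closest work is \cite{wang2015}. Besides the upper bound in
\eqref{eq:old}, it shows that the lower bound in \eqref{eq:old} remains
achievable in the presence of an external eavesdropper. We improve that
value as well, and we give a matching converse.

Several of our tools are borrowed. Monomial beamforming comes from
\cite{cadambe2009}, and its counterpart for static channels from
\cite{motahari2014}. The use of one monomial space per subset of receivers,
and the layered design, come from \cite{hachem2018}. Our second strategy
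places the jamming pattern of \cite{xie2014} inside each of these spaces.
Two of the three steps of our converse are versions of the ``secrecy
penalty'' and ``role of a helper'' lemmas of \cite{xie2014}. Bounding the
leakage by a carry digit follows \cite{he2014}, and we remove this leakage
by a covering argument of the kind used in \cite{csiszar1996,cuff2016}.
Finally, the coloring we use is familiar from lattice tilings
\cite{golomb1970}. Its use for sharing a jamming signal is, as far as we
know, new.

\subsection*{Organization}

Section~\ref{sec:setup} defines the problem, and Section~\ref{sec:results}
presents the results. Section~\ref{sec:separation} splits the achievability
proof into a coding layer and an alignment layer.
Section~\ref{sec:alignment} constructs the two alignment strategies, and
Section~\ref{sec:converse} proves the converse. Section~\ref{sec:caching}
applies the results to cache-aided networks, and
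Section~\ref{sec:discussion} lists what remains open. The analysis of the
coding layer is in the appendices.

\section{Problem Setting}
\label{sec:setup}

We write $[n]=\{1,\dots,n\}$, and logarithms are to base two. There are
$K_t\ge2$ transmitters and $K_r\ge2$ receivers, each with one antenna. At
time $\tau\in[T]$, receiver $i$ observes
\[
y_i(\tau)=\sum_{j=1}^{K_t}h_{ij}(\tau)x_j(\tau)+z_i(\tau),
\]
where all quantities are real and the $z_i(\tau)$ are independent standard
Gaussian variables. Each codeword $\bx_j=(x_j(1),\dots,x_j(T))$ must satisfy
$\|\bx_j\|^2\le T\cdot\SNR$.

The gains satisfy $0<h_{\min}\le|h_{ij}(\tau)|\le h_{\max}<\infty$, and we
consider two models for them. In the \emph{fading} model, the gain matrices
are independent and identically distributed over time and have a density. In
the \emph{static} model, the gain matrix is fixed, and achievability is
claimed for Lebesgue-almost every matrix. All nodes know the current gains.
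The converse holds even if they know the collection $\bH$ of all gains in
advance.

For each nonempty $\cS\subseteq[K_r]$, transmitter $j$ has a message
$V_{\cS j}$ of rate $R_{\cS j}\ge0$, intended for the receivers in $\cS$.
The messages are independent and uniform. Each codeword is a function of the
transmitter's own messages, the gains, and private randomness that is
independent across transmitters. The usual X network is the \emph{unicast}
case, in which $R_{\cS j}=0$ unless $|\cS|=1$.

\begin{example}
\label{eg:3x3}
The $3\times3$ unicast network has nine messages, and each receiver must
decode three of them while learning nothing about the other six. Here
\eqref{eq:old} reads $6/5\le D^\star\le3/2$. We will return to this network
to illustrate the scheme.
\end{example}

Let $\cV_i$ be the collection of messages intended for receiver $i$, and let
$\ocV_i$ be the collection of all other messages. A rate tuple is
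\emph{achievable} if there are codes for which, as $T\to\infty$, every
receiver $i$ decodes $\cV_i$ with vanishing error probability and
\begin{equation}
\label{eq:secrecy}
\frac1T\,I(\ocV_i;\by_i\mid\bH)\to0 .
\end{equation}
Our schemes satisfy \eqref{eq:secrecy} even without the factor $1/T$. An
\emph{eavesdropper} is an additional receiver for which no message is
intended. Its gains are part of the gain matrix.

A DoF tuple $(d_{\cS j})$ is achievable if, for every $\varepsilon>0$ and
all large enough $\SNR$, the rates
$(d_{\cS j}-\varepsilon)^+\cdot\frac12\log\SNR$ are achievable. The set of
achievable DoF tuples is closed. We denote the DoF delivered to receiver $i$
and the sum DoF by
\[
d_i=\sum_{\cS\ni i}\sum_j d_{\cS j},
\qquad
D=\sum_{\cS}\sum_j d_{\cS j}.
\]

\section{Main Results}
\label{sec:results}

Our main theorem determines what a confidential X network can deliver to its
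receivers.

\begin{theorem}
\label{thm:region}
In the $K_t\times K_r$ unicast X network, a nonnegative vector
$(d_1,\dots,d_{K_r})$ arises from an achievable DoF tuple if and only if
\begin{equation}
\label{eq:region}
\sum_{i=1}^{K_r}d_i+(K_t-2)\,d_{\max}
+\frac{d_{\max}-d_{\min}}{K_t}\;\le\;K_t-1,
\end{equation}
where $d_{\max}=\max_i d_i$ and $d_{\min}=\min_i d_i$. Every such vector can
be achieved with each transmitter supplying $d_i/K_t$ DoF to receiver $i$.
\end{theorem}

The sum DoF can be found for multicast messages as well. We say that the
\emph{multicast size} is $\sigma$ if $R_{\cS j}=0$ unless $|\cS|=\sigma$.

\begin{theorem}
\label{thm:multicast}
With multicast size $\sigma\in[K_r-1]$, the largest achievable sum DoF is
\begin{equation}
\label{eq:conf}
D^\star_\sigma=\frac{K_r(K_t-1)}{K_r+(K_t-2)\sigma}.
\end{equation}
If the network also contains one or more eavesdroppers, then for every
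$\sigma\in[K_r]$ the largest achievable sum DoF is
\begin{equation}
\label{eq:eve}
D^{\mathrm{E}}_\sigma=\frac{K_rK_t(K_t-1)}{K_rK_t+(K_t-1)^2\sigma}.
\end{equation}
Both values are achieved with equal rates for all messages. The value
\eqref{eq:eve} is unchanged if secrecy is required only at the
eavesdroppers.
\end{theorem}

For $\sigma=1$, equation \eqref{eq:conf} shows that the upper bound in
\eqref{eq:old} is tight. Table~\ref{tbl:values} gives some numerical values.
We next interpret the two theorems.

\begin{table}[ht]
\centering
\caption{Sum DoF of unicast X networks. The earlier achievable value is the
same with and without an eavesdropper.}
\label{tbl:values}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c||c|c|}
\hline
$K_t\times K_r$ & No secrecy \cite{cadambe2009}
& Earlier achievable \cite{gou2008,wang2015}
& Exact, confidential & Exact, with eavesdropper\\
\hline\hline
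$3\times3$ & $9/5$  & $6/5$  & $3/2$ & $18/13$\\
$3\times4$ & $2$    & $4/3$  & $8/5$ & $3/2$\\
$4\times3$ & $2$    & $3/2$  & $9/5$ & $12/7$\\
$4\times4$ & $16/7$ & $12/7$ & $2$   & $48/25$\\
\hline
\end{tabular}
\end{table}

\subsubsection{The cost of confidentiality}
Without secrecy, the symmetric multiple multicast X-channel has
$K_tK_r/(K_r+(K_t-1)\sigma)$ sum DoF \cite[Theorem~2]{hachem2018}. Replacing
$K_t$ by $K_t-1$ in this expression gives \eqref{eq:conf}. Indeed, in our
scheme one transmitter does nothing but jam, and its signal asymptotically
takes up only dimensions that interference would occupy anyway.

\subsubsection{The cost of imbalance}
The last term on the left of \eqref{eq:region} vanishes when all receivers
are served equally. It is largest when $d_{\min}=0$, which is the case of an
eavesdropper. For $K_r=2$ and $d_2=0$, the inequality becomes
$d_1\le K_t(K_t-1)/(K_t(K_t-1)+1)$. This recovers the sum secure DoF of the
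multiple-access wiretap channel \cite{xie2014}.

\subsubsection{Comparison with the interference channel}
For $K_t=K_r=K$, the lower bound in \eqref{eq:old} equals $K(K-1)/(2K-1)$,
which is the exact secure DoF of the $K$-user interference channel
\cite{xie2015}. Our values are $K/2$ without an eavesdropper and
$K^2(K-1)/(K^2+(K-1)^2)$ with one. Both are strictly larger, so the cross
messages of the X network increase the secure DoF for every $K\ge2$.

\section{Separation Architecture}
\label{sec:separation}

We divide the design into two layers. The alignment layer is purely
combinatorial and decides which symbols overlap at which receivers. The
coding layer deals with power, noise, and leakage. The interface between
them is an object that we call a layout.

A \emph{monomial} is a product of integer powers, possibly negative, of the
$K_tK_r$ indeterminates $h_{ij}$. A \emph{layout} is a finite set of
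\emph{streams}. Each stream belongs to one transmitter and has a monomial as
its \emph{direction}. It is either a \emph{jamming stream} or a \emph{data
stream} labeled by a nonempty set $\cS$ of receivers. A stream of
transmitter $j$ with direction $\mu$ \emph{arrives} at receiver $i$ on the
monomial $h_{ij}\mu$. We require the following three principles.
\begin{enumerate}
\item[P1.] Streams of the same transmitter have different directions.
\item[P2.] At a receiver $i\in\cS$, a data stream labeled $\cS$ arrives on a
monomial on which no other stream arrives.
\item[P3.] At a receiver $i\notin\cS$, a data stream labeled $\cS$ arrives
on a monomial on which some jamming stream also arrives.
\end{enumerate}
The \emph{width} $L_i$ of the layout at receiver $i$ is the number of
monomials on which at least one stream arrives there. We write $n_{\cS j}$
for the number of data streams of transmitter $j$ that are labeled $\cS$.

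\subsection{Coding Layer}

The coding layer turns any collection of layouts into a secure code. The
only resource that the layouts compete for is width.

\begin{lemma}
\label{lemma:coding}
Consider finitely many layouts, indexed by $\lambda$, with stream counts
$n^\lambda_{\cS j}$ and widths $L_i^\lambda$. Let $w_\lambda\ge0$ satisfy
$\sum_\lambda w_\lambda L_i^\lambda\le1$ for every receiver $i$. Then the
DoF tuple $d_{\cS j}=\sum_\lambda w_\lambda n^\lambda_{\cS j}$ is
achievable. Moreover, the codes are reliable whenever each message is
marginally uniform, and they satisfy $I(\ocV_i;\by_i\mid\cV_i,\bH)\to0$ for
every joint distribution of the messages.
\end{lemma}

The proof is given in Appendix~\ref{app:coding}. For independent messages,
the last property implies \eqref{eq:secrecy}. Dependent messages will be
needed in Section~\ref{sec:caching}.

\subsection{Alignment Layer}

The alignment layer supplies two families of layouts, both constructed in
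Section~\ref{sec:alignment}. In the next two lemmas, $u$ is a positive
integer depending on a size parameter $n$, and $o(1)$ refers to
$n\to\infty$.

\begin{lemma}[Subset layout]
\label{lemma:subset}
For every nonempty $\cS\subseteq[K_r]$, there are layouts in which each
transmitter has $(K_t-1)u$ data streams, all labeled $\cS$, and
\[
L_i\le
\begin{cases}
\bigl(K_t(K_t-1)+1+o(1)\bigr)u, & i\in\cS,\\
\bigl(K_t+o(1)\bigr)u, & i\notin\cS.
\end{cases}
\]
\end{lemma}

For the second family, we identify the receivers with the residues modulo
$K_r$ and write $\cS-c=\{i:i+c\in\cS\}$.

\begin{lemma}[Cyclic layout]
\label{lemma:cyclic}
Let $|\cS|=\sigma\in[K_r-1]$. There are layouts in which transmitter $K_t$
only jams, each other transmitter has $u$ data streams labeled $\cS-c$ for
each $c\in\ZZ_{K_r}$, and
\[
L_i\le\bigl(K_r+(K_t-2)\sigma+o(1)\bigr)u\qquad\text{for every }i.
\]
\end{lemma}

\subsection{Achievable End-to-End DoF}

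Define the \emph{cost} of a family at receiver $i$ as the limit of its width
bound divided by its total number of data streams. The subset layout has
$K_t(K_t-1)u$ data streams, so its cost is
\begin{equation}
\label{eq:cost-subset}
1+\frac{1}{K_t(K_t-1)}\quad\text{for } i\in\cS,
\qquad\qquad
\frac{1}{K_t-1}\quad\text{for } i\notin\cS.
\end{equation}
The cyclic layout has $K_r(K_t-1)u$ data streams, so its cost at every
receiver is
\begin{equation}
\label{eq:cost-cyclic}
\frac{K_r+(K_t-2)\sigma}{K_r(K_t-1)}.
\end{equation}
We always use the cyclic layout equally with each of the $K_t$ transmitters
in the role of the jammer, so that all transmitters carry the same DoF. By
Lemma~\ref{lemma:coding} and closedness, we may assign any nonnegative sum
DoF to each family, as long as the costs weighted by these DoF add up to at
most one at each receiver.

For Theorem~\ref{thm:region}, assign $K_rd_{\min}$ DoF to the cyclic layout
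with $\sigma=1$. This gives $d_{\min}$ to each receiver. Assign the
remaining $d_k-d_{\min}$ DoF of each receiver $k$ to the subset layout for
$\{k\}$. The total cost at receiver $i$, multiplied by $K_t-1$, is
\begin{align*}
&(K_r+K_t-2)d_{\min}+\sum_{k\ne i}(d_k-d_{\min})
+\Bigl(K_t-1+\frac1{K_t}\Bigr)(d_i-d_{\min})\\
&\qquad=\sum_k d_k+(K_t-2)d_i+\frac{d_i-d_{\min}}{K_t}.
\end{align*}
By \eqref{eq:region}, this is at most $K_t-1$. Hence every vector satisfying
\eqref{eq:region} is achievable.

For \eqref{eq:conf}, assign equal DoF to the cyclic layouts of all sets of
size $\sigma$. Each set occurs as $\cS-c$ for exactly $K_r$ pairs $(\cS,c)$,
so all messages receive the same DoF. The achievable sum is the reciprocal
of \eqref{eq:cost-cyclic}, which is $D^\star_\sigma$.

For \eqref{eq:eve}, count the eavesdroppers as receivers and assign equal
DoF to the subset layouts of all $\sigma$-sets of legitimate receivers. A
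legitimate receiver belongs to a fraction $\sigma/K_r$ of these sets. By
\eqref{eq:cost-subset}, its cost per unit of sum DoF is
\[
\frac{\sigma}{K_r}\Bigl(1+\frac{1}{K_t(K_t-1)}\Bigr)
+\Bigl(1-\frac{\sigma}{K_r}\Bigr)\frac1{K_t-1}
=\frac{1}{D^{\mathrm E}_\sigma}.
\]
The cost at an eavesdropper is $1/(K_t-1)$, which is smaller. This completes
the achievability of both theorems.

\section{The Two Alignment Strategies}
\label{sec:alignment}

Both constructions begin with a change of variables from the gains to new
variables $g_{ij}$. For an integer array $p=(p_{ij})$, we write
$g^p=\prod g_{ij}^{p_{ij}}$. The array with a one in position $(i,j)$ and
zeros elsewhere is denoted by $e_{ij}$.

\subsection{One Space for Each Subset}

Following \cite{hachem2018}, we build a space of monomials that is nearly
invariant under the gains of the receivers outside $\cS$. We also make it
nearly invariant under ratios of gains within $\cS$. The receivers in $\cS$
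then behave like a single receiver, those outside behave like a single
eavesdropper, and the jamming pattern of \cite{xie2014} can be applied.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma:subset}]
Fix $i_0\in\cS$ and put $a_j=h_{i_0j}$. For $i\neq i_0$, define
\[
g_{ij}=h_{ij}/a_j\ \text{ if } i\in\cS,
\qquad
g_{ij}=h_{ij}\ \text{ if } i\notin\cS .
\]
There are $\Gamma=K_t(K_r-1)$ such variables, and every monomial can be
written uniquely in terms of the $g_{ij}$ and the $a_j$. By convention, we
set $e_{i_0j}=0$. Transmitter $j$ has
\begin{itemize}
\item a data stream with direction $g^p/a_l$, for each $l\ne j$ and each
$p\in\{1,\dots,n\}^\Gamma$;
\item a jamming stream with direction $g^p/a_j$, for each
$p\in\{0,\dots,n+1\}^\Gamma$.
\end{itemize}
Principle P1 is immediate. With $u=n^\Gamma$, each transmitter has
$(K_t-1)u$ data streams.

Let $i\in\cS$. A data stream of transmitter $j$ arrives on
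$g^{p+e_{ij}}a_j/a_l$. The factor $a_j/a_l\ne1$ determines $j$ and $l$, and
the rest then determines $p$. A jamming stream arrives on $g^{p+e_{ij}}$,
which has no such factor. This proves P2 and gives
$L_i\le K_t(K_t-1)n^\Gamma+(n+3)^\Gamma$.

Let $i\notin\cS$. A data stream of transmitter $j$ arrives on
\[
g^{p+e_{ij}}/a_l=h_{il}\cdot g^{p+e_{ij}-e_{il}}/a_l .
\]
Since $p+e_{ij}-e_{il}\in\{0,\dots,n+1\}^\Gamma$, a jamming stream of
transmitter $l$ arrives on the same monomial. This proves P3. All arrivals
have the form $g^{p'}/a_l$ with $p'\in\{0,\dots,n+2\}^\Gamma$, so
$L_i\le K_t(n+3)^\Gamma$.
\end{IEEEproof}

\subsection{One Subset for Each Monomial}

In the subset layout, the jamming still occupies about $u$ monomials at each
intended receiver. To avoid this loss, we let the jamming fill one fixed set
of monomials, which is the same at all receivers up to a common factor. Each
data stream must then land inside this set at its unintended receivers and
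in a hole of the set at its intended receivers. A periodic pattern of holes
achieves this for all data streams of one transmitter. A product of such
patterns, one for each transmitter, keeps different transmitters in
different holes.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma:cyclic}]
For $i\in[K_r]$ and $j\in[K_t-1]$, put $g_{ij}=h_{ij}/h_{iK_t}$. There are
$\Gamma=K_r(K_t-1)$ such variables, and distinct arrays $p$ give distinct
monomials $g^p$. We give each array the $K_t-1$ \emph{colors}
\[
\chi_j(p)=\sum_{i=1}^{K_r} i\,p_{ij}\ \bmod K_r,\qquad j\in[K_t-1].
\]
Let $n$ be a multiple of $K_r$. The streams are as follows.
\begin{itemize}
\item Transmitter $K_t$ has a jamming stream with direction $g^p$ for each
$p\in\{0,\dots,n+K_r-1\}^\Gamma$ such that $\chi_l(p)\notin\cS$ for all $l$.
\item Transmitter $j<K_t$ has a data stream with direction $g^p$ for each
$p\in\{0,\dots,n-1\}^\Gamma$ such that $\chi_l(p)\notin\cS$ for all
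$l\ne j$. The label of this stream is $\cS-\chi_j(p)$.
\end{itemize}
Principle P1 is again immediate.

Fix a receiver $i$, and drop the factor $h_{iK_t}$ from all arrivals. A
jamming stream with direction $g^p$ arrives on $g^p$. A data stream of
transmitter $j$ with direction $g^p$ arrives on $g^{p'}$, where
$p'=p+e_{ij}$. Its colors satisfy
\begin{equation}
\label{eq:colors}
\chi_j(p')=\chi_j(p)+i,
\qquad
\chi_l(p')=\chi_l(p)\notin\cS\quad\text{for } l\ne j.
\end{equation}
Thus $\chi_j(p')\in\cS$ if and only if $i$ belongs to the label of the
stream.

Suppose that $i$ does not belong to the label. Then no color of $p'$ lies in
$\cS$, and $p'\in\{0,\dots,n\}^\Gamma$. Hence a jamming stream arrives on
$g^{p'}$, which proves P3.

Suppose that $i$ belongs to the label, so that $\chi_j(p')\in\cS$. Every
jamming stream arrives with its $j$-th color outside $\cS$. By
\eqref{eq:colors}, so does every data stream of a transmitter other than
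$j$. The other streams of transmitter $j$ arrive elsewhere by P1. This
proves P2.

It remains to count. The entry $p_{1j}$ has coefficient one in $\chi_j$ and
does not appear in any other color. Therefore, in a box whose side is a
multiple of $K_r$, all color vectors occur equally often. For each $j<K_t$
and each value of $\chi_j$, the number of data streams is thus
\[
u=\frac{n^\Gamma}{K_r}\Bigl(1-\frac{\sigma}{K_r}\Bigr)^{K_t-2}.
\]
The number of jamming streams is
\[
(n+K_r)^\Gamma\Bigl(1-\frac{\sigma}{K_r}\Bigr)^{K_t-1}
=(K_r-\sigma)\Bigl(1+\frac{K_r}{n}\Bigr)^\Gamma u .
\]
Receiver $i$ belongs to $\cS-c$ for exactly $\sigma$ values of $c$, so
$(K_t-1)\sigma u$ data streams are intended for it. All other data streams
arrive on top of jamming streams. Hence
$L_i=\bigl((K_t-1)\sigma+K_r-\sigma+o(1)\bigr)u$, as claimed.
\end{IEEEproof}

\begin{example}
In the network of Example~\ref{eg:3x3}, take $\cS=\{0\}\subset\ZZ_3$. The
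two colors divide the monomials into nine classes of equal size. Transmitter
3 jams the four classes with $\chi_1\ne0$ and $\chi_2\neq0$. Transmitter 1
uses the six classes with $\chi_2\ne0$, and transmitter 2 uses the six
classes with $\chi_1\ne0$. Up to boundary effects, every receiver observes
the pattern in Table~\ref{tbl:3x3}. The empty class uses no signal
dimensions. Twelve classes of data are therefore delivered with a width of
eight classes, which gives $3/2$ DoF.
\end{example}

\begin{table}[ht]
\centering
\caption{Arrivals at any receiver of the $3\times3$ network, by color
class.}
\label{tbl:3x3}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|}
\hline
& $\chi_2=0$ & $\chi_2=1$ & $\chi_2=2$\\
\hline\hline
$\chi_1=0$ & empty & intended, from Tx 1 & intended, from Tx 1\\
\hline
$\chi_1=1$ & intended, from Tx 2 & unintended $+$ jamming
& unintended $+$ jamming\\
\hline
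$\chi_1=2$ & intended, from Tx 2 & unintended $+$ jamming
& unintended $+$ jamming\\
\hline
\end{tabular}
\end{table}

\section{Optimality of the Separation Architecture}
\label{sec:converse}

All of our converse results follow from one inequality, which we prove at
the end of this section. It involves a receiver $i$ that must decode and a
receiver $e$ that must be kept ignorant.

\begin{lemma}
\label{lemma:converse}
For any message set and any two receivers $i$ and $e$, not necessarily
distinct, every achievable DoF tuple satisfies
\begin{equation}
\label{eq:converse}
D+(K_t-2)d_i+\frac{d_i-d_e}{K_t}\le K_t-1.
\end{equation}
This holds even if \eqref{eq:secrecy} is imposed only at receiver $e$.
\end{lemma}

In the unicast case we have $D=\sum_kd_k$. Choosing $d_i=d_{\max}$ and
$d_e=d_{\min}$ gives \eqref{eq:region}, which completes the proof of
Theorem~\ref{thm:region}.

With multicast size $\sigma$, we have $\sum_i d_i=\sigma D$. Setting $e=i$
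and summing \eqref{eq:converse} over $i\in[K_r]$ gives
$(K_r+(K_t-2)\sigma)D\le K_r(K_t-1)$, which is the converse for
\eqref{eq:conf}. If instead $e$ is an eavesdropper, then $d_e=0$, and the
same summation gives
\[
\Bigl(K_r+\frac{(K_t-1)^2}{K_t}\,\sigma\Bigr)D\le K_r(K_t-1).
\]
This is the converse for \eqref{eq:eve}, and it completes the proof of
Theorem~\ref{thm:multicast}.

The reasoning behind Lemma~\ref{lemma:converse} has three steps. If receiver
$e$ were given all inputs but one, it could decode everything. These inputs
must therefore contain at least as much uncertainty as the secret messages.
Next, the part of an input that carries messages for $e$ contributes none of
this uncertainty. Finally, each input must fit, at receiver $i$, alongside
the messages that $i$ decodes from the other transmitters.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma:converse}]
All information quantities are conditioned on $\bH$. The notation $O(T)$
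stands for a term bounded by $T$ times a constant that does not depend on
$\SNR$ or on the code. For fixed $\SNR$ and large $T$, it absorbs the $o(T)$
terms from Fano's inequality and from \eqref{eq:secrecy}. A subscript $-j$
means all indices other than $j$.

Let $\cV_{kj}$ be the messages of transmitter $j$ that are intended for
receiver $k$, and let $R_{kj}$ be their total rate. Put $R_k=\sum_jR_{kj}$,
and let $R$ be the total rate of all messages. Define
\[
\tx_j=\bx_j+\tilde\bz_j,
\qquad
A_j=I(\bx_j;\tx_j\mid\cV_{ej})=h(\tx_j\mid\cV_{ej})-h(\tilde\bz_j),
\]
where the $\tilde\bz_j$ are new independent white Gaussian noises of
variance $1/h_{\min}^2$.

\emph{Step 1.} Fix a transmitter $l$. Secrecy and decodability at receiver
$e$ give
\[
H(\ocV_e\mid\by_e,\cV_e)\ge H(\ocV_e\mid\by_e)-H(\cV_e\mid\by_e)
\ge T(R-R_e)-O(T).
\]
Every message is decoded by some receiver. By Fano's inequality and the
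chain rule,
\begin{align*}
H(\ocV_e\mid\by_e,\cV_e)
&\le I(\ocV_e;\tx_{-l}\mid\by_e,\cV_e)
+I(\ocV_e;\by_{-e}\mid\tx_{-l},\by_e,\cV_e)+O(T)\\
&\le\sum_{j\ne l}A_j
+\sum_{k\ne e}\bigl(h(\by_k\mid\tx_{-l},\by_e)-h(\bz_k)\bigr)+O(T).
\end{align*}
In the second line, we dropped conditioning in the positive entropy terms
and conditioned on all inputs in the negative ones. At each time instant,
the difference
\[
y_k-\sum_{j\ne l}h_{kj}\tilde x_j
-\frac{h_{kl}}{h_{el}}\Bigl(y_e-\sum_{j\ne l}h_{ej}\tilde x_j\Bigr)
\]
is a linear combination of noise variables with bounded coefficients. Each
term of the sum over $k$ is therefore $O(T)$. Averaging over $l$, we obtain
\begin{equation}
\label{eq:step1}
T(R-R_e)\le\frac{K_t-1}{K_t}\sum_{j}A_j+O(T).
\end{equation}

\emph{Step 2.} The inputs $\bx_{-j}$ are independent of $(\cV_{ej},\tx_j)$.
Hence, by Fano's inequality,
\[
TR_{ej}\le I(\cV_{ej};\by_e)+O(T)
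\le I(\cV_{ej};\tx_j)+I(\cV_{ej};\by_e\mid\tx_j,\bx_{-j})+O(T).
\]
Given $(\tx_j,\bx_{-j})$, the output $\by_e$ is known up to noise of bounded
variance, so the last mutual information is $O(T)$. Since
$\cV_{ej}\to\bx_j\to\tx_j$ is a Markov chain, we also have
$I(\bx_j;\tx_j)=I(\cV_{ej};\tx_j)+A_j$. Therefore,
\begin{equation}
\label{eq:step2}
A_j\le I(\bx_j;\tx_j)-TR_{ej}+O(T).
\end{equation}

\emph{Step 3.} The power constraint gives
\[
\frac T2\log\SNR+O(T)\ge I(\bx_1,\dots,\bx_{K_t};\by_i)
=I(\bx_{-j};\by_i)+I(\bx_j;\by_i\mid\bx_{-j}).
\]
The first term on the right is at least $T(R_i-R_{ij})-O(T)$, by data
processing and Fano's inequality. The second is at least $I(\bx_j;\tx_j)$,
because the channel from $\bx_j$ to $\tx_j$ is a degraded version of the
channel from $x_j$ to $h_{ij}x_j+z_i$. Thus
\begin{equation}
\label{eq:step3}
I(\bx_j;\tx_j)\le\frac T2\log\SNR-T(R_i-R_{ij})+O(T).
\end{equation}

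Combining \eqref{eq:step2} with \eqref{eq:step3} and summing over $j$ yields
\[
\sum_jA_j\le K_t\frac T2\log\SNR-T(K_t-1)R_i-TR_e+O(T).
\]
We substitute this into \eqref{eq:step1}, divide by $\frac T2\log\SNR$, and
let $\SNR\to\infty$. The result is
\[
D-d_e\le K_t-1-\frac{(K_t-1)^2}{K_t}d_i-\frac{K_t-1}{K_t}d_e,
\]
which rearranges to \eqref{eq:converse}.
\end{IEEEproof}

\section{Secure Delivery in Cache-Aided Networks}
\label{sec:caching}

The multiple multicast X-channel was introduced in \cite{hachem2018} as the
physical layer of a caching system. We now replace it by its secure version.

In that system, a library holds $N$ files, and we assume $N\ge K_r$. Each
transmitter caches at least $N/K_t$ files' worth of data, and each receiver
caches $M_r$ files' worth. Each receiver then requests one file. The DoF is
the high-SNR limit of the number of bits per file per channel use, divided
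by $\frac12\log\SNR$, for the worst-case requests. Let $1/d(M_r)$ be the
lower convex envelope of the points
\begin{equation}
\label{eq:d}
\frac{1}{d(\kappa N/K_r)}
=\Bigl(1-\frac{\kappa}{K_r}\Bigr)
\Bigl(\frac{K_t-1}{K_t}+\frac{K_r}{(\kappa+1)K_t}\Bigr),
\qquad\kappa=0,\dots,K_r.
\end{equation}
We use two facts from \cite{hachem2018}, in the fading model. First, no
scheme achieves more than $13.5\,d(M_r)$ DoF \cite[Theorem~1]{hachem2018}.
Second, for $M_r=\kappa N/K_r$ with $\kappa<K_r$, there is a placement based
on \cite{maddahali2014} under which any requests can be met by messages
$V_{\cS j}$ of multicast size $\kappa+1$. These messages have equal sizes
that total $(K_r-\kappa)/(\kappa+1)$ files, and each is an XOR of distinct
subfiles \cite[Lemma~1 and its proof]{hachem2018}.

Now add an eavesdropper without a cache. Let $\DoF^{\mathrm E}$ be the
optimal DoF under the requirement that, for every vector of requests, the
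mutual information between the library and the eavesdropper's output, given
$\bH$, vanishes.

\begin{corollary}
\label{cor:caching}
In the fading model, for $K_t\ge2$, $N\ge K_r$, and $M_r\in[0,N)$,
\[
\frac{K_t-1}{K_t}\,d(M_r)\le\DoF^{\mathrm E}\le13.5\,d(M_r).
\]
\end{corollary}

\begin{IEEEproof}
The upper bound holds even without secrecy. For the lower bound, let
$M_r=\kappa N/K_r$ with $\kappa<K_r$, and send the messages $V_{\cS j}$
using the scheme that achieves \eqref{eq:eve} with $\sigma=\kappa+1$. The
messages may be dependent when requests coincide, but each one is uniform.
Lemma~\ref{lemma:coding} therefore gives reliability, and it shows that the
leakage about the messages vanishes. By data processing, so does the leakage
about the library. Hence
\[
\frac1{\DoF^{\mathrm E}}
\le\frac{K_r-\kappa}{\kappa+1}\cdot\frac1{D^{\mathrm E}_{\kappa+1}}
=\Bigl(1-\frac{\kappa}{K_r}\Bigr)
\Bigl(\frac{K_t-1}{K_t}+\frac{K_r}{(\kappa+1)(K_t-1)}\Bigr).
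\]
This is at most $K_t/(K_t-1)$ times \eqref{eq:d}. For $\kappa=K_r$, nothing
needs to be sent. Memory sharing between these points covers all other
values of $M_r$.
\end{IEEEproof}

Over a single error-free broadcast link, secure delivery relies on keys
stored in the receiver caches \cite{sengupta2015}. With two or more
transmitters, Corollary~\ref{cor:caching} shows that no keys are needed and
that even $M_r=0$ is allowed.

\section{Discussion}
\label{sec:discussion}

We have found the sum secure DoF of the X network, with and without external
eavesdroppers, together with the region of DoF deliverable to the receivers.
Two alignment strategies suffice. The cyclic layout carries the traffic that
is common in amount to all receivers, and the subset layouts carry the
excess.

Some questions are not answered here. Theorem~\ref{thm:region} concerns the
total DoF of each receiver, and we have not determined the region of all
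$K_tK_r$ individual message DoF. Lemma~\ref{lemma:converse} holds for
arbitrary multicast traffic, but we have shown it to be tight only for the
traffic in Theorems~\ref{thm:region} and~\ref{thm:multicast}. Our schemes
assume that receivers do not collude and that all gains, including those of
the eavesdroppers, are known exactly. Finally, as in other asymptotic
alignment schemes, the number of monomials is at least exponential in
$K_tK_r$. It would be useful to know how much of the gain over
\eqref{eq:old} survives with short frames.

\appendices

\section{Proof of Lemma~\ref{lemma:coding}}
\label{app:coding}

\paragraph*{Reduction to one layout}
Multiplying all directions of a layout by one monomial preserves P1--P3. If
we multiply several layouts by sufficiently distant powers of $h_{11}$, then
no two of them share a direction or an arrival. Their union is then a
layout, and the stream counts and widths add. For rational weights
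$w_\lambda=k_\lambda/L$, we take $k_\lambda$ copies of layout $\lambda$ and
obtain a single layout of width at most $L$ at every receiver. Real weights
follow by approximation from below. It is therefore enough to show that, in
a layout of width at most $L$, each data stream can carry $1/L$ DoF. We
split each message into equal parts, one for each of its streams.

\paragraph*{Frames}
Fix a small $\delta>0$. Time is divided into frames of $\ell$ slots, where
$\ell=L$ in the fading model and $\ell=1$ in the static model. In each
frame, every stream $s$ carries one symbol $v_s\in\{0,\dots,q-1\}$.
Transmitter $j$ sends
\[
x_j(\tau)=\alpha\sum_{s\text{ at transmitter }j}\mu_s(\tau)\,v_s,
\qquad \alpha=\frac{c_0\sqrt{\SNR}}{q},
\]
where $\mu_s(\tau)$ is the direction of $s$ evaluated at the gains of slot
$\tau$. The gains are bounded away from zero and infinity, so a constant
$c_0>0$ can be chosen to meet the power constraint.

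In one frame, receiver $i$ observes $\alpha\boldsymbol\Psi_i\bc_i+\bz_i$.
The columns of the $\ell\times L_i$ matrix $\boldsymbol\Psi_i$ are the
arrival monomials evaluated over the frame. Each entry of $\bc_i$ is the sum
of the symbols that arrive on the corresponding monomial. By P1, this sum
has at most $K_t$ terms.

In the fading model, take $q=\lfloor\SNR^{(1-\delta)/2}\rfloor$, so that
$\alpha\to\infty$. By Lemma~\ref{lemma:rank} in Appendix~\ref{app:tools},
there is an $\eta>0$ such that the smallest singular value of
$\boldsymbol\Psi_i$ exceeds $\eta$ with probability at least $1-\delta/2$.
In that event, distinct integer vectors $\bc_i$ give noiseless observations
at distance at least $\alpha\eta$.

In the static model, take $q=\lfloor\SNR^{1/(2L+4\delta)}\rfloor$. Apply
Lemma~\ref{lemma:km} on each open orthant of gain matrices, to the arrival
monomials divided by one of them. For almost every gain matrix, distinct
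vectors $\bc_i$ give noiseless observations at distance at least a constant
times $\alpha q^{-(L-1)-\delta}$, and this tends to infinity with $\SNR$.
There are countably many layouts, so one null set of exceptions serves for
all of them.

In both models, for large $\SNR$ we have
\begin{equation}
\label{eq:q}
\frac{\log q}{\ell}\ge\frac{1-3\delta}{L}\cdot\frac12\log\SNR .
\end{equation}
Moreover, receiver $i$ recovers $\bc_i$ outside an event of probability at
most $\delta$. This event depends only on the gains and noise of the frame,
so it is independent across frames. By P2, recovering $\bc_i$ reveals all
symbols intended for receiver $i$.

\paragraph*{Codebooks}
We now fix $\SNR$ and code over $m\to\infty$ frames. Jamming symbols are
independent and uniform. Put
\[
\rho_0=\lceil L\log K_t\rceil+3,
\qquad
\rho=\lfloor(1-4\delta)\log q\rfloor-2-\rho_0 .
\]
Each data stream has a codebook with $2^{m\rho}$ rows and $2^{m\rho_0}$
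columns, whose entries are drawn independently and uniformly from
$\{0,\dots,q-1\}^m$. The message part selects the row, and the transmitter
selects the column uniformly at random. Since $\rho_0$ does not depend on
$\SNR$, inequality \eqref{eq:q} shows that the rate $\rho/\ell$ corresponds
to at least $(1-7\delta)/L$ DoF. We show that, with probability tending to
one, the random codebooks are both reliable and secure.

\paragraph*{Reliability}
Call an entry of a codebook \emph{bad} if another entry lies within Hamming
distance $4\delta m$ of it. A given entry is bad with probability at most
\[
2^{m(\rho+\rho_0)}\cdot2^mq^{4\delta m}\cdot q^{-m}\le2^{-m}.
\]
By Markov's inequality, with probability tending to one, every codebook has
at most a fraction $2^{-m/2}$ of bad entries. Fix such codebooks. If a
message part is uniform, then the transmitted entry is bad with probability
at most $2^{-m/2}$. By the law of large numbers, a receiver fails in at most
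$2\delta m$ frames with probability tending to one. In that case,
nearest-neighbor decoding recovers every intended entry that is not bad.
This argument uses only the marginal distribution of each message.

\paragraph*{Secrecy}
Fix a receiver $i$, and let $\bc_i^m$ collect the vectors $\bc_i$ of all
frames. The output $\by_i$ is a function of $\bc_i^m$, the gains, and the
noise. The gains and noise are independent of the messages and of $\bc_i^m$.
It is therefore enough to show that $I(\ocV_i;\bc_i^m\mid\cV_i)\to0$.

Call a monomial \emph{masked} if an unintended data stream arrives on it. By
P3, we can select one jamming stream that arrives there, and we call it the
\emph{mask} of that monomial. Distinct masked monomials have distinct masks.
Write each masked entry of $\bc_i^m$ as $r+q\phi$, with a \emph{residue}
$r\in\{0,\dots,q-1\}$ and a \emph{carry} $\phi\in\{0,\dots,K_t-1\}$.

The masks are independent and uniform modulo $q$. Hence the residues are
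uniform and jointly independent of the words sent on all streams other than
the masks. Given the residues and those words, the mask symbols are
determined, and so are the carries. The vector $\boldsymbol\phi$ of all
carries takes at most $K_t^{Lm}$ values.

Consider a data stream $s$ that is not intended for receiver $i$. A
\emph{context} for $s$ is an assignment of values to the residues, and of
arbitrary words in $\{0,\dots,q-1\}^m$ to all streams other than $s$ and the
masks. In a fixed context, $\boldsymbol\phi$ is a function of the word sent
on $s$. We call the codebook of $s$ \emph{smooth} if the following holds for
every such receiver, every context, every row, and every set $\mathcal E$ of
carry vectors. The fraction of entries in the row that yield
$\boldsymbol\phi\in\mathcal E$ differs by at most $2^{-m}$ from the fraction
of all words in $\{0,\dots,q-1\}^m$ that do so.

By Hoeffding's inequality, a single one of these conditions fails with
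probability at most
\[
2\exp\bigl(-2\cdot2^{m\rho_0}\cdot2^{-2m}\bigr)
\le2\exp\bigl(-2^{m+1}K_t^{Lm}\bigr).
\]
The number of conditions is at most $2^{O(m)}\cdot2^{K_t^{Lm}}$. By the
union bound, all codebooks are smooth with probability tending to one. We
fix codebooks that are smooth and also reliable in the sense above.

Now fix arbitrary values for all messages. The words on different streams
are then independent. Replace the words on the unintended data streams, one
at a time, by independent uniform words. Conditioned on the context,
$\bc_i^m$ is a function of $\boldsymbol\phi$. By smoothness, each
replacement thus changes the distribution of $\bc_i^m$ by at most $2^{-m}$
in total variation. After the last replacement, the distribution is some
$Q_{\cV_i}$ that depends only on the intended messages.

Consequently, for every value of the messages, the distribution of $\bc_i^m$
is within $O(2^{-m})$ of $Q_{\cV_i}$. By convexity, the same is true of its
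distribution given $\cV_i$ alone. The vector $\bc_i^m$ takes $2^{O(m)}$
values, so by the continuity of entropy, both $H(\bc_i^m\mid\cV_i)$ and
$H(\bc_i^m\mid\cV_i,\ocV_i)$ are within $O(m2^{-m})$ of the average entropy
of $Q_{\cV_i}$. Hence
\[
I(\ocV_i;\by_i\mid\cV_i,\bH)\le I(\ocV_i;\bc_i^m\mid\cV_i)=O(m2^{-m})
\]
for every joint distribution of the messages. Since $\delta$ was arbitrary,
the lemma follows.\hfill\IEEEQED

\section{Lemmas from \cite{cadambe2009} and \cite{kleinbock1998}}
\label{app:tools}

The first lemma is a form of \cite[Lemma~1]{cadambe2009}. We include its
short proof.

\begin{lemma}
\label{lemma:rank}
Evaluate $L'\le L$ distinct monomials at $L$ independent gain matrices, each
of which has a density. The resulting $L\times L'$ matrix has full column
rank almost surely.
\end{lemma}

\begin{IEEEproof}
Distinct monomials are linearly independent functions. Hence there are $L'$
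points at which their evaluation matrix is nonsingular, and the top
$L'\times L'$ minor is a nonzero Laurent polynomial in the gains. Such a
polynomial vanishes only on a set of Lebesgue measure zero.
\end{IEEEproof}

The second lemma is the analytic case of the theorem of Kleinbock and
Margulis on Diophantine approximation on manifolds, stated for linear forms.
It is used for alignment in the same way as in \cite{motahari2014}, and we
need it only for the static model.

\begin{lemma}[from {\cite[Theorem~A]{kleinbock1998}}]
\label{lemma:km}
Let $f_1,\dots,f_k$ be real analytic functions on a connected open subset of
a Euclidean space, such that $1,f_1,\dots,f_k$ are linearly independent over
$\mathbb R$. For almost every point $h$ and every $\delta>0$, there is a
constant $c>0$ such that
\[
\bigl|a_0+a_1f_1(h)+\dots+a_kf_k(h)\bigr|
\ge c\,\Bigl(\max_{0\le t\le k}|a_t|\Bigr)^{-k-\delta}
\]
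for all nonzero integer vectors $(a_0,\dots,a_k)$.
\end{lemma}

\end{document}
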